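\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\overline{M(1)}}
\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Irreducible modules of the singlet vertex algebra]
{An elementary classification of irreducible modules of the singlet vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 17B68, 81R10}

\begin{abstract}
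Let $\M$ be the singlet algebra $\mathcal W(2,2p-1)$, $p\ge2$, defined as the kernel of a screening operator on the free boson vertex algebra. Adamovi\'c found its generators, its Zhu algebra and its irreducible modules. We give a short proof of these results for every $p$. It uses only identities for lattice vertex operators and Zhu's general theory. No structure theory of Virasoro modules is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $M(1)$ be the rank one Heisenberg vertex algebra, with a conformal vector $\omega$ of central charge $1-6(p-1)^2/p$, where $p\ge2$ is an integer. Two screening operators $Q$ and $\tQ$ are defined on it. The kernel of $\tQ$ is the singlet algebra $\M$.

D. Adamovi\'c proved in \cite{A2} that $\M$ is generated by $\omega$ and a primary vector $H$ of weight $2p-1$, and that its Zhu algebra is $\C[x,y]/\la P(x,y)\ra$, where
\begin{equation}\label{P}
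P(x,y)=y^2-\frac{(4p)^{2p-1}}{(2p-1)!^2}\Bigl(x+\frac{(p-1)^2}{4p}\Bigr)
\prod_{i=0}^{p-2}\Bigl(x+\frac{i(2p-2-i)}{4p}\Bigr)^2 .
\end{equation}
It follows that the irreducible $\N$--graded $\M$--modules correspond to the points of the curve $P=0$, and that each of them is a subquotient of a Fock module $M(1,\lambda)$. The case $p=2$ of the classification is due to W. Wang \cite{W}.

The difficulty is to control the kernel. For this, \cite{A2} imports the submodule structure of Fock modules over the Virasoro algebra \cite{FF} and the non-vanishing of powers of $Q$ (cf. \cite{TK}, \cite{Fe}). It then passes to the Zhu algebra by the spanning argument of \cite{DN}. The later treatments of these kernels for general $p$ that we know, such as \cite{AM1} and \cite{NT}, also rest on \cite{FF}.

In this paper we prove all the statements of the second paragraph (Theorems \ref{span}, \ref{zhu} and \ref{class}) without these three tools. We do not use the Kac determinant or any character formula either. We quote only the basic identities of lattice vertex operators and Zhu's theory, recalled in Sections \ref{s2} and \ref{s4}.

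Let us describe the method. We take the kernel of $\tQ$ on a larger space, where two fields $a(z)$ and $b(z)=[Q,a(z)]$ act. Both satisfy a second order differential equation, and a generalized commutator of the two is a non-zero multiple of a delta function. First we check that they preserve an explicit subspace $D$ of the kernel. Next we consider a vector of least weight in the kernel modulo $D$. The differential equation forces both fields to produce only positive powers of $z$ from it, and this is incompatible with the delta function. So the kernel is $D$. The same formulas show that $1$ and $[H]$ span the Zhu algebra over the polynomials in $[\omega]$. It therefore embeds in $\C[t]$, where $P=0$ is an identity for a binomial coefficient.

Several ingredients come from earlier work. The fields $a,b$ are those of the doublet algebra (cf. \cite{FFT}, \cite{AM2}), and their differential equation is that of \cite{BPZ}. The work closest to our Sections \ref{s2} and \ref{s3} is \cite{FFT}. There the operator product behind Lemma \ref{exch} and a filtration are used to obtain character formulas, with the Virasoro decomposition taken as known. Exchange relations for such fields are used for minimal models in \cite{FJMMT}. Filtrations like our $D_n$, and a form of Lemma \ref{Hact}, occur in \cite{A2} and \cite{AM1}. The evaluation on Fock modules and the parity argument in Section \ref{s5} are taken from \cite{A2}. What we add is the direct determination of the kernel in Section \ref{s3}, and the shorter route from there to the Zhu algebra. The complete reducibility of $\M$ over the Virasoro algebra, an intermediate result of \cite{A2}, is neither used nor reproved.

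\section{Lattice vertex operators and the doublet fields}\label{s2}

In this section we fix notation and prove two lemmas on the fields $a(z)$ and $b(z)$.

Let $\la\alpha,\alpha\ra=2p$ and $\beta=\alpha/p$. For $\lambda\in\C\alpha$ let
$$M(1,\lambda)=\C[\alpha(-1),\alpha(-2),\dots]\,e^\lambda$$
be the Fock module, and put $M(1)=M(1,0)$, $\vac=e^0$. The vector
$$\omega=\frac1{4p}\alpha(-1)^2\vac+\frac{p-1}{2p}\alpha(-2)\vac$$
gives an action $L(n)$ of the Virasoro algebra $Vir$. Each $e^\lambda$ is primary of weight
\begin{equation}\label{u}
u(t)=\frac{t(t-2p+2)}{4p},\qquad t=\la\lambda,\alpha\ra .
\end{equation}

The sum of the $M(1,\lambda)$ over $\lambda\in\frac1{2p}\Z\alpha$ is a generalized vertex algebra (cf. \cite{DL}, \cite{BK}), in which $Y(\xi,z)=\sum_r\xi_rz^{-r-1}$ and
\begin{equation}\label{vo}
Y(e^\gamma,z)=\exp\Bigl(\sum_{n>0}\frac{\gamma(-n)}nz^n\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{\gamma(n)}nz^{-n}\Bigr)e^\gamma z^{\gamma(0)} .
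\end{equation}
We write the first exponential as $\sum_{r\ge0}S_r(\gamma)z^r$. The second one is the substitution $\delta(-n)\mapsto\delta(-n)-\la\gamma,\delta\ra z^{-n}$.

We use the following form of the Jacobi identity (\cite{DL}; \cite[Section 3.6]{BK}). If $\xi\in M(1,\gamma)$, $\eta\in M(1,\delta)$ and $r+\la\gamma,\delta\ra\in\Z$, then on $M(1,\lambda)$
\begin{multline}\label{jac}
(z-w)^rY(\xi,z)Y(\eta,w)-(-1)^{r+\la\gamma,\delta\ra}(w-z)^rY(\eta,w)Y(\xi,z)\\
=\sum_{j\ge0}Y(\xi_{r+j}\eta,w)\,\frac{\partial_w^j}{j!}\sum_{s\in\la\gamma,\lambda\ra+\Z}z^sw^{-s-1}.
\end{multline}
Binomials are expanded in non-negative integral powers of their second variable. When $\la\gamma,\delta\ra$ and $\la\gamma,\lambda\ra$ are integers, the residue in $z$ for $r=0$ gives
\begin{equation}\label{der}
\xi_0Y(\eta,w)-(-1)^{\la\gamma,\delta\ra}Y(\eta,w)\xi_0=Y(\xi_0\eta,w).
\end{equation}

Set $V^m=M(1,m\alpha/2)$ and $V=\bigoplus_{m\in\Z}V^m$. On $V$ define
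$$\sigma=(-1)^{\alpha(0)},\qquad Q=e^\alpha_0\,\sigma,\qquad \tQ=e^{-\beta}_0 .$$
These operators commute with $Vir$, since $e^\alpha$ and $e^{-\beta}$ are primary of weight $1$. The sign $\sigma$ is trivial for even $p$, and it always commutes with $Q$. By (\ref{der}),
\begin{equation}\label{Qder}
[Q,Y(\eta,z)]=Y(Q\eta,z)\sigma\qquad(\eta\in V),
\end{equation}
and $\M=\Ker_{M(1)}\tQ$ is a vertex subalgebra containing $\omega$.

For $n\ge0$ put $f_n=e^{-n\alpha/2}$, and define
$$H=Qf_2=S_{2p-1}(\alpha)\vac,\qquad a(z)=Y(f_1,z),\qquad b(z)=[Q,a(z)]=Y(Qf_1,z)\sigma .$$
The vectors $f_1$ and $Qf_1=\pm S_{p-1}(\alpha)e^{\alpha/2}$ are primary of weight $(3p-2)/4$. This is less than the lowest weight $(3p+6)/4$ of $V^3$, so $Q^2f_1=0$ and $[Q,b(z)]=0$.

Below, congruences between series are meant coefficientwise, and dots stand for higher powers of $z$. For example, (\ref{vo}) gives
\begin{equation}\label{af}
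a(z)f_n=z^{np/2}f_{n+1}+\cdots .
\end{equation}

\begin{lemma}\label{rec}
Let $N\subset V$ be a $Vir$--submodule and let $\phi\in\{a,b\}$. Suppose that $\xi\in V$ has weight $h$ and that $\phi(z)L(k)\xi\equiv0 \pmod N$ for all $k>0$. Write $\phi(z)\xi=\sum_s\eta^{(s)}z^s$. Then
$$\bigl(s(s+p-1)-ph\bigr)\eta^{(s)}\equiv p\sum_{k\ge1}L(-k)\eta^{(s-k)}\pmod N .$$
In particular, if $s(s+p-1)\ne ph$ and all the coefficients preceding $\eta^{(s)}$ lie in $N$, then so does $\eta^{(s)}$.
\end{lemma}

\begin{proof}
Both $L(-1)^2f_1$ and $pL(-2)f_1$ equal $\bigl(\frac14\alpha(-1)^2-\frac12\alpha(-2)\bigr)f_1$. So $L(-1)^2-pL(-2)$ kills $f_1$ and $Qf_1$, which gives
$$\frac1p\,\phi''(z)=\sum_{k\ge2}z^{k-2}L(-k)\phi(z)+\sum_{k\ge-1}z^{-k-2}\phi(z)L(k).$$
Apply this to $\xi$, use $\phi(z)L(-1)=L(-1)\phi(z)-\phi'(z)$, and take the coefficient of $z^{s-2}$.
\end{proof}

For $\xi=f_n$ the hypothesis holds for every $N$. By (\ref{u}), the roots of $s(s+p-1)=ph$ are then
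\begin{equation}\label{roots}
s=1-p-np/2\qquad\text{and}\qquad s=np/2 .
\end{equation}

Next we put
$$[b(z),a(w)]_r=(z-w)^rb(z)a(w)-(w-z)^ra(w)b(z).$$

\begin{lemma}\label{exch}
Let $\xi\in V^m$. Then:
\begin{enumerate}
\item[(i)] all coefficients of $[b(z),a(w)]_{-p/2}\,\xi$ lie in $U(Vir)\xi$;
\item[(ii)] $[b(z),a(w)]_{3p/2-2}\,\xi=\pm\binom{2p-2}{p-1}\sum_{s\in mp/2+\Z}z^sw^{-s-1}\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $z^s$ in $b(z)f_1=Qa(z)f_1-a(z)Qf_1$ is a vector of $M(1)$ of weight $s+3p/2-1$. So it vanishes for $s<1-3p/2$, and for $s=1-3p/2$ it is $\kappa\vac$ with $\kappa\in\C$. By (\ref{af}), only $a(z)Qf_1$ contributes to $\kappa$. By (\ref{vo}), we obtain $\pm\kappa$ on replacing each $\alpha(-n)$ in $S_{p-1}(\alpha)$ by $p$. The result is the coefficient of $z^{p-1}$ in $(1-z)^{-p}$, which is $\binom{2p-2}{p-1}$.

By Lemma \ref{rec} and (\ref{roots}), all the coefficients with $s<p/2$ lie in $U(Vir)\vac$. In other words, $(Qf_1)_rf_1\in U(Vir)\vac$ for $r\ge-p/2$.

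Now apply (\ref{jac}) to the pair $Qf_1$, $f_1$. For both values of $r$ in the statement, the sign in (\ref{jac}) is $(-1)^p$. Since $\sigma a(w)=(-1)^pa(w)\sigma$, its left side is $\pm[b(z),a(w)]_r$ on $V^m$. For $r=-p/2$ its right side involves only fields of vectors in $U(Vir)\vac$, which proves (i). For $r=3p/2-2$ only the term $j=0$ survives, which proves (ii).
\end{proof}

\section{The kernel of the screening operator $\tQ$}\label{s3}

In this section we determine $K=\Ker_V\tQ$. Define
$$D_n=\sum_{k=0}^n\sum_{j\ge0}U(Vir)Q^jf_k,\qquad D_{-1}=0,\qquad D=\bigcup_nD_n .$$

\begin{proposition}\label{clos}
For every $n\ge0$ we have:
\begin{enumerate}
\item[(i)] $b(z)f_n\equiv\frac1{n+1}z^{np/2}Qf_{n+1}+\cdots\pmod{D_{n-1}}$;
\item[(ii)] the coefficients of $a(z)$ and $b(z)$ map $D_n$ into $D_{n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note that (i) for $0,\dots,n$ implies (ii) for $n$. Let $k\le n$. By (\ref{af}) and (i), the coefficients of $z^s$ in $a(z)f_k$ and $b(z)f_k$ lie in $D_{n+1}$ for $s\le kp/2$. By Lemma \ref{rec} and (\ref{roots}), they do so for all $s$. The span of the coefficients of $a(z)$ and $b(z)$ is stable under commutators with $Q$ and $Vir$, so (ii) follows.

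We prove (i) by induction. For $n=0$ it holds because $b(z)\vac=e^{zL(-1)}Qf_1$. Assume it up to $n$. Lemma \ref{exch}(i) gives
$$(z-w)^{-p/2}b(z)a(w)f_n\equiv(w-z)^{-p/2}a(w)b(z)f_n\pmod{D_n}.$$
By (i) for $n$ and (ii) for $n-1$, the right side is congruent to
$$\tfrac1{n+1}z^{np/2}w^{-p/2}a(w)Qf_{n+1}+\cdots .$$
By (\ref{af}), the coefficient of $w^{np/2}$ on the left side is $z^{-p/2}b(z)f_{n+1}$. Hence
$$b(z)f_{n+1}\equiv z^{(n+1)p/2}\eta+\cdots\pmod{D_n},$$
where $(n+1)\eta$ is the coefficient of $z^{(n+1)p/2}$ in $a(z)Qf_{n+1}$. Taking the same coefficient in
$$Qa(z)f_{n+1}=b(z)f_{n+1}+a(z)Qf_{n+1},$$
we get $Qf_{n+2}\equiv(n+2)\eta\pmod{D_n}$. This is (i) for $n+1$.
\end{proof}

The next lemma will start an induction on the weight.

\begin{lemma}\label{low}
\begin{enumerate}
\item[(i)] $K$ contains $D$ and is stable under $Vir$, $Q$ and the coefficients of $a(z)$ and $b(z)$.
\item[(ii)] Every vector in $K$ of weight $\le0$ is a multiple of $\vac$.
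\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{vo}) we have $\tQ f_n=0$ and
$$\tQ e^\alpha=-\beta(-1)e^{\alpha-\beta}=-\tfrac1{p-1}L(-1)e^{\alpha-\beta}.$$
A derivative has no residue, so (\ref{der}) shows that $\tQ$ commutes with $e^\alpha_0$. It also shows that $\tQ$ anticommutes with $a(z)$. Since $K=\bigoplus_m(K\cap V^m)$, the sign $\sigma$ preserves $K$, and (i) follows.

By (\ref{u}), all weights of $V^m$ are positive unless $m=0$ or $m=1$, and (ii) is clear in $V^0$. So consider $g\,e^{\alpha/2}$, where $g$ is a homogeneous polynomial in the $\beta(-n)$ of degree at most $(p-2)/4$, with $\deg\beta(-n)=n$. Write $\tQ(g\,e^{\alpha/2})=(Tg)\,e^{\alpha/2-\beta}$. We must show that $T$ is injective on such polynomials.

For a monomial $g=\beta(-n_1)\cdots\beta(-n_\ell)$, formula (\ref{vo}) gives
$$Tg=\sum_{I\subset\{1,\dots,\ell\}}\Bigl(\frac2p\Bigr)^{|I|}S_{n_I}(-\beta)\prod_{i\notin I}\beta(-n_i),\qquad n_I=\sum_{i\in I}n_i .$$
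Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a polynomial in the $\beta(-n)$. Then $\|S_r(-\beta)\|=1$, because $\exp(\sum z^n/n)=\sum z^r$. As $\ell<p/4$, we get
$$\|Tg-g\|\le(1+2/p)^\ell-1\le e^{1/2}-1<1 .$$
Thus $T-1$ has operator norm less than $1$, and $T$ is injective.
\end{proof}

\begin{theorem}\label{ker}
We have $K=D$.
\end{theorem}

\begin{proof}
The weights of $V$ lie in $\frac14\Z$ and are bounded below. Suppose that $K\neq D$, and choose a homogeneous $\xi\in K\setminus D$, lying in some $V^m$, of least possible weight $h$. By Lemma \ref{low}(ii), $h>0$.

Let $\phi\in\{a,b\}$ and $\phi(z)\xi=\sum_s\eta^{(s)}z^s$. We claim that
\begin{equation}\label{pos}
\eta^{(s)}\in D\qquad\text{for all }s\le0 .
\end{equation}
The vector $\eta^{(s)}$ lies in $K$ and has weight $h+s+(3p-2)/4$. For $s<1-p$ this is less than $h$, since $p\ge2$, and so $\eta^{(s)}\in D$. Likewise $L(k)\xi\in D$ for $k>0$, so by Proposition \ref{clos}(ii) we may use Lemma \ref{rec} with $N=D$. For $1-p\le s\le0$ we have $s(s+p-1)\le0<ph$, and (\ref{pos}) follows.

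Choose $s\in mp/2+\Z$ with $-1\le s\le0$, and take the coefficient of $z^sw^{-s-1}$ in Lemma \ref{exch}(ii). Both exponents are non-positive. So on the left we get a finite sum of coefficients of $a$ and $b$ applied to the vectors (\ref{pos}), and this sum lies in $D$. On the right we get a non-zero multiple of $\xi$. This is a contradiction.
\end{proof}

\section{Spanning sets for $\M$ and $A(\M)$}\label{s4}

We first recall what we need from \cite[Section 2]{Z}. Let $W$ be a vertex operator algebra. For homogeneous $\xi\in W$ and $\eta\in W$ consider the vectors
\begin{equation}\label{res}
\Res_z\frac{(1+z)^{\wt\xi}}{z^k}\,Y(\xi,z)\eta .
\end{equation}
Those with $k=2$ span a space $O(W)$, which also contains those with $k>2$. The case $k=1$ defines an associative product $*$ on $A(W)=W/O(W)$, with unit $[\vac]$. This algebra acts on the top level of every $\N$--graded $W$--module by $[\xi]\mapsto o(\xi)=\xi_{\wt\xi-1}$. Taking top levels gives a bijection between the isomorphism classes of irreducible $\N$--graded $W$--modules and those of irreducible $A(W)$--modules.

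Put $H^{(n)}=Q^nf_{2n}$, so that $H^{(0)}=\vac$ and $H^{(1)}=H$. These vectors are homogeneous and are killed by $L(k)$ for $k>0$. Since $Q^jf_k\in V^{2j-k}$, Theorem \ref{ker} gives
\begin{equation}\label{Wn}
\M=\bigcup_nW_n,\qquad W_n=D_{2n}\cap M(1)=\sum_{k=0}^nU(Vir)H^{(k)} .
\end{equation}

\begin{lemma}\label{Hact}
For every $n\ge0$ we have
$$Y(H,z)H^{(n)}\equiv\tfrac1{2n+1}z^{2np}H^{(n+1)}+\cdots\pmod{W_n}.$$
\end{lemma}

\begin{proof}
Since $a(z)Q^j=Q^ja(z)-jQ^{j-1}b(z)$, formula (\ref{af}) and Proposition \ref{clos}(i) give
\begin{equation}\label{aQ}
a(z)Q^jf_k\equiv\frac{k+1-j}{k+1}\,z^{kp/2}Q^jf_{k+1}+\cdots\pmod{D_{k-1}}.
\end{equation}
By (\ref{vo}), the series $(z-w)^{-p/2}a(z)a(w)$ is a normally ordered product of two exponentials. It is symmetric in $z,w$, and at $w=z$ it equals $Y(f_2,z)$. Apply it to $Q^jf_k$ and reduce modulo $D_k$. By (\ref{aQ}) and Proposition \ref{clos}(ii), all exponents of $w$ are then at least $kp/2$. By symmetry, so are those of $z$. The coefficient of $(zw)^{kp/2}$ is found by using (\ref{aQ}) twice. Setting $w=z$, we obtain
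$$Y(f_2,z)Q^jf_k\equiv c_j\,z^{kp}Q^jf_{k+2}+\cdots\pmod{D_k},$$
where
$$c_j=\frac{(k+1-j)(k+2-j)}{(k+1)(k+2)} .$$
On $M(1)$ we have $Y(H,z)=[Q,Y(f_2,z)]$, by (\ref{Qder}). It remains to take $k=2n$ and to note that $c_n-c_{n+1}=1/(2n+1)$.
\end{proof}

\begin{theorem}\label{span}
\begin{enumerate}
\item[(i)] The vectors $\omega$ and $H$ generate $\M$.
\item[(ii)] Every element of $A(\M)$ has the form $g_0([\omega])+g_1([\omega])*[H]$ with $g_0,g_1\in\C[x]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from (\ref{Wn}) and Lemma \ref{Hact} by induction on $n$.

Let $R\subset A(\M)$ be the unital subalgebra generated by $[\omega]$, and let $\eta\in\M$ be homogeneous. Applying (\ref{res}) to the pairs $\eta,\vac$ and $\omega,\eta$, we get $[(L(-1)+L(0))\eta]=0$ and
$$[(L(-k-1)+2L(-k)+L(-k+1))\eta]=\delta_{k,1}\,[\omega]*[\eta]\qquad(k\ge1).$$
So $[L(-k)\eta]\in R*[\eta]$ for all $k\ge1$. Hence the image of $W_n$ in $A(\M)$ is $\sum_{k\le n}R*[H^{(k)}]$.

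For $n\ge1$, Lemma \ref{Hact} shows that $O(\M)$ contains the vector
$$\Res_z\frac{(1+z)^{2p-1}}{z^{2np+1}}\,Y(H,z)H^{(n)}\ \in\ \frac1{2n+1}H^{(n+1)}+W_n .$$
Therefore $W_{n+1}$ and $W_n$ have the same image. By (\ref{Wn}), $A(\M)$ is the image of $W_1$, which is $R+R*[H]$.
\end{proof}

\section{The Zhu algebra and the irreducible modules}\label{s5}

We now let $A(\M)$ act on the top levels $\C e^\lambda$ of the Fock modules. Put $t=\la\lambda,\alpha\ra$. By (\ref{u}), $[\omega]$ acts as $u(t)$.

The value of $[H]$ is known from \cite{A1}, and can be seen as follows. The operator $o(\alpha(-n_1)\cdots\alpha(-n_\ell)\vac)$ acts on $e^\lambda$ as $\prod_i\bigl((-1)^{n_i-1}t\bigr)$, because only the factors $\alpha(0)$ contribute. The substitution $\alpha(-n)\mapsto(-1)^{n-1}t$ turns $\sum_rS_r(\alpha)z^r$ into $(1+z)^t$. So $[H]$ acts as
$$v(t)=\binom t{2p-1}.$$
We thus have an algebra homomorphism
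$$\pi:A(\M)\to\C[t],\qquad[\omega]\mapsto u(t),\quad[H]\mapsto v(t).$$

\begin{theorem}\label{zhu}
The assignment $x\mapsto[\omega]$, $y\mapsto[H]$ defines an isomorphism
$$\C[x,y]/\la P(x,y)\ra\cong A(\M).$$
\end{theorem}

\begin{proof}
For non-zero $g\in\C[x]$, the polynomial $g(u)$ has even degree in $t$ and $g(u)v$ has odd degree. Hence
\begin{equation}\label{par}
g_0(u)+g_1(u)v=0\quad\text{implies}\quad g_0=g_1=0 .
\end{equation}
By Theorem \ref{span}(ii), $\pi$ is an isomorphism onto $\C[u,v]$.

We have $4p\,(u(t)-u(i))=(t-i)(t-(2p-2-i))$. Multiplying over $i=0,\dots,2p-2$, we get
$$(4p)^{2p-1}\prod_{i=0}^{2p-2}\bigl(u(t)-u(i)\bigr)=(2p-1)!^2\,v(t)^2 .$$
Since $u(i)=u(2p-2-i)=-i(2p-2-i)/(4p)$, this says that $P(u,v)=0$. Every polynomial is congruent modulo $P$ to some $g_0(x)+g_1(x)y$. So (\ref{par}) shows that $P$ generates the ideal of relations between $u$ and $v$.
\end{proof}

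\begin{theorem}\label{class}
The isomorphism classes of irreducible $\N$--graded $\M$--modules correspond bijectively to the points $(r,s)\in\C^2$ with $P(r,s)=0$. The module attached to $(r,s)$ has a one-dimensional top level, on which $L(0)$ and $o(H)$ act as $r$ and $s$. It is a subquotient of some $M(1,\lambda)$.
\end{theorem}

\begin{proof}
By Theorem \ref{zhu} and the Nullstellensatz, the irreducible $A(\M)$--modules are one-dimensional and correspond to the zeros of $P$. Zhu's bijection gives the first two assertions.

Let $P(r,s)=0$, and choose $t$ with $u(t)=r$. Then $s=\pm v(t)$. The substitution $t\mapsto2p-2-t$ preserves $u$ and changes the sign of $v$, so we may assume that $s=v(t)$. Put $\lambda=t\alpha/(2p)$. The $\M$--submodule of $M(1,\lambda)$ generated by $e^\lambda$ has an irreducible quotient with top level $\C e^\lambda$. This quotient is the module attached to $(r,s)$.
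\end{proof}

\begin{remark}
The parameter $t$ is determined by $(r,s)$ except at the $p-1$ nodes $(u(i),0)$, $0\le i\le p-2$, of the curve. There both $t=i$ and $t=2p-2-i$ can be used.
\end{remark}

\end{document}
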